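\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\bangle}[1]{\left\langle #1 \right\rangle}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\nul}{nullity}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[A short proof of the index estimate]{A short proof of the index estimate for minimal hypersurfaces in $\RR^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of C.~Li's theorem that the index plus the nullity of a complete two-sided minimal hypersurface in $\RR^n$ with finite total curvature controls its number of ends and its first Betti number. The proof uses explicit compactly supported test functions, and needs neither eigenfunctions of the Jacobi operator nor the asymptotics of the ends. It remains valid without finite total curvature if the topology is measured by compactly supported cohomology. When the total curvature is finite, a separate argument removes the nullity term for every $n\ge 4$.
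\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma^{n-1}$ be a complete two-sided minimal hypersurface immersed in $\RR^n$, with second fundamental form $A$. Its second variation of area and its Jacobi operator are
\[Q(f,f)=\int_\Sigma |\nabla f|^2-|A|^2f^2,\qquad Jf=\Delta f+|A|^2f.\]
The Morse index $\ind(\Sigma)$ is the supremum of the dimensions of the subspaces of $C_c^\infty(\Sigma)$ on which $Q$ is negative definite. Equivalently, it is the limit of the Dirichlet indices along an exhaustion. We write $\nul(\Sigma)$ for the dimension of $\{f\in L^2(\Sigma): Jf=0\}$. All dimensions are allowed to be infinite.

For surfaces in $\RR^3$, Fischer-Colbrie \cite{FC} showed that finite index is equivalent to finite total curvature. Ros \cite{Ros} bounded the genus by the index, using the components of harmonic $1$-forms as test functions, and Chodosh-Maximo \cite{CM} brought the number of ends into the bound.

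In higher dimensions, Cao-Shen-Zhu \cite{CSZ} proved that a stable $\Sigma$ has one end, and P.~Li and Wang \cite{LW} that a $\Sigma$ of finite index has finitely many. An effective bound was found by C.~Li \cite{Li}, with test functions that Savo \cite{Savo} had introduced in the sphere. To state it, recall from Anderson \cite{And} that if $\int_\Sigma|A|^{n-1}<\infty$, then $\Sigma$ is diffeomorphic to a closed manifold $\bar\Sigma$ with finitely many points removed, one for each end.

\begin{theo}[{\cite[Theorem 1.1]{Li}}]\label{main}
For $n\ge4$, every complete connected two-sided minimal hypersurface $\Sigma$ immersed in $\RR^n$ with finite total curvature satisfies
\[\ind(\Sigma)+\nul(\Sigma)\ge\frac{2}{n(n-1)}\left(\#\mathrm{ends}+b_1(\bar\Sigma)-1\right).\]
\end{theo}

In this paper we give a simpler proof of Theorem \ref{main}. The number in parentheses is the dimension of the compactly supported de Rham cohomology $H^1_c(\Sigma)$, and in that form our argument needs no assumption on the curvature.

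\begin{theo}\label{general}
For $n\ge4$, every complete connected two-sided minimal hypersurface $\Sigma$ immersed in $\RR^n$ satisfies
\[\ind(\Sigma)+\nul(\Sigma)\ge\frac{2}{n(n-1)}\dim H^1_c(\Sigma).\]
\end{theo}

Let us compare the proofs. A harmonic $1$-form with dual vector field $\xi$ gives a map $F=\nu\wedge\xi:\Sigma\to\Lambda^2\RR^n$, where $\nu$ is the unit normal. Its components are Savo's functions. In \cite{Li} they are made orthogonal to the eigenfunctions of $J$ with negative eigenvalue. This requires Fischer-Colbrie's construction of those eigenfunctions, an extension of her theorem to $W^{1,2}$, and a $W^{1,2}$ estimate for $F$. The last two are obtained from the regularity of $\Sigma$ at infinity. The method was recently sharpened by Chodosh-Gianocca \cite{CG} and J.~Li \cite{JLi}. They also use these eigenfunctions. They work in a completion of $C_c^\infty(\Sigma)$, and rely on expansions along the ends to place the test functions in it and to control boundary terms.

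We avoid all of these steps by evaluating $Q$ on
\begin{equation}\label{test}
\chi F+t\eta\,JF,
\end{equation}
where $\chi$ and $\eta$ are cutoff functions and $t>0$ is small. If $JF\not\equiv0$, the second term lowers $Q$ by a definite amount, while the cost of $\chi$ is as small as we like because $F\in L^2$. Since \eqref{test} has compact support, the definition of the index applies directly.

The other two ingredients are known, and we include their brief proofs. The injection of $H^1_c(\Sigma)$ into the $L^2$ harmonic forms is taken from Carron \cite{Car}. The identity $\bangle{F,JF}=0$ is contained in \cite{Li}. Its derivation from $|\nabla F|^2$ and the Bochner formula follows Ambrozio-Carlotto-Sharp \cite{ACS}; see also \cite[Lemma 7.1]{CG}. Apart from textbook facts, Theorem \ref{general} uses only the Michael-Simon inequality.

Theorems \ref{main} and \ref{general} are proved in Sections 2--4. In Section 5, which they do not depend on, we also recover the second estimate of \cite{Li}, in the following form.

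\begin{theo}\label{precise}
Under the assumptions of Theorem \ref{main},
\[\ind(\Sigma)\ge\frac{2}{n(n-1)}\left(\#\mathrm{ends}+b_1(\bar\Sigma)-2\right).\]
\end{theo}

Theorem 1.3 of \cite{Li} has $2n-2$ in place of the last $2$, and for $n\ge5$ it assumes a point with distinct principal curvatures. For embedded $\Sigma$, stronger bounds than Theorem \ref{precise} are proved in \cite{CG} and \cite{JLi}. The rigidity statement behind it, and the idea of proving that statement along an end, are due to Chodosh-Gianocca \cite[Proposition 8.1]{CG}. They state it for embedded hypersurfaces, and it is applied to immersions in \cite[Section 10]{CG} and \cite[Section 5]{JLi}. We give a proof, but claim no priority for this part.

Throughout, $\Sigma$ is a complete connected two-sided minimal hypersurface immersed in $\RR^n$, of dimension $m=n-1\ge3$.

\section{Test functions for the stability operator}

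We let $J$ act on maps $\Sigma\to\RR^N$ componentwise, and extend $Q$ to such maps by summing over the components.

\begin{prop}\label{count}
Let $V$ be a finite dimensional space of smooth $L^2$ maps $\Sigma\to\RR^N$. Suppose that every nonzero $F\in V$ satisfies $\bangle{F,JF}\equiv0$ and $JF\not\equiv0$. Then $\dim V\le N\ind(\Sigma)$.
\end{prop}

\begin{proof}
Let $F$ range over the $L^2$ unit sphere of $V$. This sphere is compact, so there are a function $0\le\eta\in C_c^\infty(\Sigma)$ and constants $c,C>0$, independent of $F$, with
\[\int_\Sigma\eta|JF|^2\ge c,\qquad Q(\eta JF,\eta JF)\le C.\]
Put $t=c/C$. By completeness there is $\chi\in C_c^\infty(\Sigma)$ with $\chi=1$ near $\supp\eta$ and $\sup|\nabla\chi|^2<tc$. Integration by parts gives
\begin{align*}
Q(\chi F,\chi F)&=\int_\Sigma|\nabla\chi|^2|F|^2-\chi^2\bangle{F,JF}<tc,\\
Q(\chi F,\eta JF)&=-\int_\Sigma\eta|JF|^2\le-c.
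\end{align*}
Hence $\tilde F=\chi F+t\eta JF$ satisfies
\[Q(\tilde F,\tilde F)<tc-2tc+t^2C=0.\]
So the linear map $F\mapsto\tilde F$ is injective on $V$, and $Q$ is negative definite on its image.

The image lies in $U^N$, where $U\subset C_c^\infty(\Sigma)$ is the finite dimensional space spanned by the components of all the $\tilde F$. A diagonalization of $Q$ on $U$ has at most $\ind(\Sigma)$ negative entries, so the resulting diagonalization on $U^N$ has at most $N\ind(\Sigma)$. Sylvester's law of inertia gives the bound.
\end{proof}

\begin{rema}
The underlying principle is classical: if $Q$ vanishes on a vector outside its kernel, then $Q$ is negative on some nearby vector. This is how one shows that a geodesic does not minimize past a conjugate point. Here it is applied to all of $V$ at once, and the strict gain pays for the cutoff.
\end{rema}

\section{The space of $L^2$ harmonic $1$-forms on $\Sigma$}

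Let $\sH$ be the space of smooth $L^2$ $1$-forms on $\Sigma$ that are closed and coclosed. The Michael-Simon inequality \cite{MS} says that $\|f\|_{L^{m/(m-1)}}\le C\|df\|_{L^1}$ for $f\in C_c^\infty(\Sigma)$. We use two standard consequences: geodesic balls of radius $\rho$ have volume at least $c\rho^m$, and
\begin{equation}\label{sobolev}
\|f\|_{L^{2m/(m-2)}}\le C\|df\|_{L^2},\qquad f\in C_c^\infty(\Sigma).
\end{equation}

\begin{prop}[{\cite[Section 2]{Car}}]\label{hodge}
We have $\dim\sH\ge\dim H^1_c(\Sigma)$.
\end{prop}

\begin{proof}
Given a closed compactly supported $1$-form $\theta$, let $\omega$ be its $L^2$ projection to the orthogonal complement of $dC_c^\infty(\Sigma)$. Then $\omega$ is weakly coclosed. It is weakly closed, because $\theta-\omega$ is an $L^2$ limit of exact forms. By elliptic regularity $\omega\in\sH$, and we obtain a linear map $H^1_c(\Sigma)\to\sH$, $[\theta]\mapsto\omega$.

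Suppose $\omega=0$, so that $df_j\to\theta$ in $L^2$ for some $f_j\in C_c^\infty(\Sigma)$. By \eqref{sobolev}, $f_j$ converges in $L^{2m/(m-2)}$ to a function $f$. It satisfies $df=\theta$, and so is smooth. Take a smooth compact domain containing $\supp\theta$. Its complement has finitely many components, and $f$ is constant on each. An unbounded component contains arbitrarily large geodesic balls and so has infinite volume, which forces $f=0$ on it. Thus $f$ has compact support and $[\theta]=0$.
\end{proof}

\section{Proof of the main theorem}

Let $\bar\nabla$ be the Euclidean connection and $S=-\bar\nabla\nu$ the shape operator. Identify $\Lambda^2\RR^n$ with $\RR^N$, $N=\frac{n(n-1)}2$, so that $|X\wedge Y|^2=|X|^2|Y|^2-\bangle{X,Y}^2$. For a $1$-form $\omega$ with dual vector field $\xi$, define
\[F_\omega=\nu\wedge\xi:\Sigma\to\RR^N.\]
Since $|F_\omega|=|\omega|$, the linear map $\omega\mapsto F_\omega$ is injective and takes $\sH$ into $L^2$.

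\begin{lemm}\label{bochner}
If $\omega$ is closed and coclosed, then $\bangle{F_\omega,JF_\omega}\equiv0$.
\end{lemm}

\begin{proof}
Write $F=F_\omega$. For a tangent vector $X$ we have $\bar\nabla_XF=\nu\wedge\nabla_X\xi-S(X)\wedge\xi$, and the two terms are orthogonal. Summing over an orthonormal frame,
\[|\nabla F|^2=|\nabla\xi|^2+|A|^2|\xi|^2-|S(\xi)|^2.\]
The Gauss equation gives $\Ric(\xi,\xi)=-|S(\xi)|^2$, so by the Bochner formula
\[\tfrac12\Delta|F|^2=\tfrac12\Delta|\xi|^2=|\nabla\xi|^2-|S(\xi)|^2.\]
Subtracting, $\bangle{F,\Delta F}=\frac12\Delta|F|^2-|\nabla F|^2=-|A|^2|F|^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Let $\sK=\{\omega\in\sH:JF_\omega\equiv0\}$. If a finite dimensional subspace of $\sH$ meets $\sK$ only in $0$, then by Lemma \ref{bochner} its image under $\omega\mapsto F_\omega$ satisfies the hypotheses of Proposition \ref{count}. So $\sK$ has codimension at most $N\ind(\Sigma)$ in $\sH$, and Proposition \ref{hodge} gives
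\begin{equation}\label{key}
\dim H^1_c(\Sigma)\le N\ind(\Sigma)+\dim\sK.
\end{equation}
A form $\omega\in\sK$ is determined by the $N$ components of $F_\omega$, which are $L^2$ solutions of $Jf=0$. Hence $\dim\sK\le N\nul(\Sigma)$, and Theorem \ref{general} follows.

If the total curvature is finite, then $\Sigma=\bar\Sigma\setminus\{p_1,\dots,p_k\}$ with $k=\#\mathrm{ends}\ge1$. The cohomology sequence of the pair $(\bar\Sigma,\{p_1,\dots,p_k\})$ reads
\[0\to\RR\to\RR^k\to H^1_c(\Sigma)\to H^1(\bar\Sigma;\RR)\to0.\]
Therefore
\begin{equation}\label{topology}
\dim H^1_c(\Sigma)=\#\mathrm{ends}+b_1(\bar\Sigma)-1,
\end{equation}
which proves Theorem \ref{main}.
\end{proof}

\section{Rigidity case}

By \eqref{key} and \eqref{topology}, Theorem \ref{precise} is a consequence of the next statement.

\begin{prop}[{cf.\ \cite[Proposition 8.1]{CG}}]\label{rigidity}
If $\Sigma$ has finite total curvature, then $\dim\sK\le1$.
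\end{prop}

Here we do need the shape of an end. Finite total curvature implies that $\Sigma$ is regular at infinity (\cite{And}, \cite{Sch}, \cite{Tysk}; see \cite[Theorem A.4]{CG}). That is, after a rigid motion a given end $E$ is a graph $x_n=u(y)$ over $\{y\in\RR^m:|y|>R_0\}$, with
\begin{equation}\label{decay}
D^ju=O(|y|^{2-m-j}),\qquad j\ge0.
\end{equation}
The coordinate functions $y_1,\dots,y_m$ and $u$ are harmonic on $E$. In particular,
\[\Delta=g^{ij}\partial_i\partial_j,\qquad g^{ij}=\delta_{ij}-\frac{u_iu_j}{1+|Du|^2}.\]
We write $\Delta_0$ for the Euclidean Laplacian. We also use the following combination of Aronszajn's strong unique continuation theorem and Bers' theorem on zeros of finite order.

\begin{theo}[\cite{Aro}, \cite{Bers}]\label{bers}
Let $w\not\equiv0$ be a $C^2$ solution of an elliptic equation $a^{ij}w_{ij}+b^iw_i+cw=0$ in a ball about $0\in\RR^m$. Assume that $a^{ij}(0)=\delta_{ij}$, that the $a^{ij}$ are locally $C^{2,1}$, and that $b^i$ and $c$ are locally Lipschitz. Then there is a homogeneous polynomial $P\ne0$ of some degree $p\ge0$, with $\Delta_0P=0$, such that $w=P+o(|z|^p)$ and $Dw=DP+o(|z|^{p-1})$ as $z\to0$.
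\end{theo}

\begin{lemm}\label{leading}
Let $v$ be a nonconstant harmonic function on $E$ with $dv\in L^2(E)$. Then there is a homogeneous polynomial $P\ne0$ of some degree $p\ge0$, with $\Delta_0P=0$, such that as $|y|\to\infty$,
\[Dv=Dv_0+o(|y|^{1-m-p}),\qquad\text{where } v_0(y)=|y|^{2-m-2p}P(y).\]
\end{lemm}

We call $v_0$ the \emph{leading term} of $v$. It is homogeneous of degree $2-m-p<0$, and $\Delta_0v_0=0$ on $\RR^m\setminus\{0\}$.

\begin{proof}
By the Poincar\'e inequality and interior estimates, the oscillation of $v$ on $\{R\le|y|\le2R\}$ is $O(R^{1-m/2})$. Summing over dyadic $R$ shows that $v$ has a limit at infinity, which we may take to be $0$. For $r=|x|$, minimality gives $\Delta r^{2-m}=m(m-2)r^{-m}(|\nabla r|^2-1)\le0$. So $v=O(|y|^{2-m})$ by the maximum principle.

The Kelvin transform $w(z)=|z|^{2-m}v(z/|z|^2)$ is therefore bounded near $0$. With $y=z/|z|^2$ we have
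\[\Delta_0v=|z|^{m+2}\Delta_0w,\qquad D^2v=|z|^{m+2}\left(T_0\,D^2w+T_1\,Dw+T_2\,w\right),\]
where the tensor $T_j(z)$ is smooth for $z\ne0$ and homogeneous of degree $-j$. By \eqref{decay}, the equation $g^{ij}v_{ij}=0$ becomes $a^{ij}w_{ij}+b^iw_i+cw=0$ with
\[a^{ij}-\delta_{ij}=O(|z|^{2m-2}),\qquad b^i=O(|z|^{2m-3}),\qquad c=O(|z|^{2m-4}),\]
and each derivative of a coefficient loses one power of $|z|$. Since $m\ge3$, the coefficients extend across $0$ with the regularity required in Theorem \ref{bers}. An isolated singularity of a bounded solution is removable, so that theorem applies to $w$. Transforming back gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigidity}]
If $u$ is constant, then $\Sigma$ is a hyperplane by unique continuation, and $\sH=0$. Otherwise, since $du\in L^2(E)$ by \eqref{decay}, the function $u$ has a leading term $u_0$, of degree $\alpha=2-m-p$ say.

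Let $v$ be as in Lemma \ref{leading}, with leading term $v_0$ of degree $\beta=2-m-q$, and suppose $JF_{dv}=0$ on $E$. We claim that $v_0$ is a constant multiple of $u_0$.

Up to sign, $\nu=(Du,-1)/\sqrt{1+|Du|^2}$, and for $j\le m$ the $j$-th Euclidean component of $\nabla v$ is $g^{jl}v_l$. Fix $i<j\le m$ and let $f$ be the $(i,j)$ component of $F_{dv}$. As $R\to\infty$,
\[R^{2-\alpha-\beta}f(Ry)\longrightarrow h:=\partial_iu_0\,\partial_jv_0-\partial_ju_0\,\partial_iv_0\]
locally uniformly on $\RR^m\setminus\{0\}$. By \eqref{decay}, the coefficients of the rescaled Jacobi operators converge smoothly there to those of $\Delta_0$. Since $Jf=0$, we get $\Delta_0h=0$.

The function $h$ is homogeneous of degree $\alpha+\beta-2=2-m-\ell$, where $\ell=p+q+m$. So its restriction to $S^{m-1}$ is a spherical harmonic of degree $\ell$, and is orthogonal to all polynomials of lower degree. But on $S^{m-1}$ the gradients $Du_0$ and $Dv_0$ agree with polynomials of degree at most $p+1$ and $q+1$. Thus $h$ itself agrees there with a polynomial of degree at most $p+q+2<\ell$, and so $h=0$.

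We have shown that $du_0\wedge dv_0=0$. Contracting with the position vector gives $\alpha u_0\,dv_0=\beta v_0\,du_0$. Hence, on a ball where $u_0v_0\ne0$, the function $v_0$ is a nonzero multiple of $|u_0|^s$ with $s=\beta/\alpha>0$. On this ball $Du_0\ne0$ by Euler's identity, and
\[0=\Delta_0|u_0|^s=s(s-1)|u_0|^{s-2}|Du_0|^2.\]
So $s=1$, and the claim follows by analyticity.

Now let $\omega\in\sK$. Since $E$ is simply connected, $\omega=dv$ on $E$ with $v$ harmonic. By the claim there is $\lambda\in\RR$ such that
\[D(v-\lambda u)=o(|y|^{\alpha-1}),\]
where we take $\lambda=0$ if $v$ is constant. We have $F_{du}=\nu\wedge e_n$ and $J\nu=0$, so $JF_{d(v-\lambda u)}=0$. If $v-\lambda u$ were nonconstant, its leading term would be a nonzero multiple of $u_0$ by the claim, contradicting the last display. So $\omega=\lambda\,dx_n$ on $E$. The form $\omega-\lambda\,dx_n$ is locally the differential of a harmonic function, so it vanishes on all of $\Sigma$ by unique continuation. Therefore $\sK\subset\RR\,dx_n$.
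\end{proof}

\begin{rema}
If two ends of $\Sigma$ are not parallel, then $dx_n\notin L^2(\Sigma)$ and $\sK=0$. In that case Theorem \ref{main} holds with the nullity term simply deleted. On the catenoid $\sK=\RR\,dx_n$, so Proposition \ref{rigidity} is sharp.
\end{rema}

\end{document}
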